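\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}[section]

\title{Two-expansive homeomorphisms without wandering points on surfaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Artigue, Pacifico and Vieitez: a
$2$-expansive homeomorphism of a compact surface with no wandering points is
expansive. The proof uses no stable arcs, no local product structure and no
analysis of singularities. It rests on counting the regions enclosed by two
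plane continua.
\end{abstract}

\section{Introduction}

Expansive homeomorphisms, first studied by Utz \cite{Ut}, are those for which
two distinct orbits cannot stay close forever. On compact surfaces they are
completely understood: Lewowicz \cite{Le} and Hiraide \cite{Hi} showed that they
are conjugate to Anosov or pseudo-Anosov maps. Morales \cite{Mo} weakened the
definition by letting up to $N$ orbits stay together. Artigue, Pacifico and
Vieitez \cite{APV} proved that on surfaces, in the absence of wandering points,
the case $N=2$ gives nothing new. The purpose of this paper is to give a simpler
proof of their theorem.

We first fix the terminology. Let $(M,d)$ be a compact surface,\footnote{As in
\cite{APV}, surfaces have no boundary. Nothing is lost, since a compact surface
with boundary carries no continuum-wise expansive homeomorphism
\cite[\S2.3]{Ar}, and hence no $2$-expansive one. We do not assume
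orientability.} let $f\colon M\to M$ be a homeomorphism, and put
\[
\Gamma_\alpha(x)=\{y\in M: d(f^n(x),f^n(y))\le\alpha \text{ for all } n\in\Z\}.
\]

\begin{Df}
We call $f$ \emph{$N$-expansive} if, for some $\alpha>0$, every set
$\Gamma_\alpha(x)$ has at most $N$ points. \emph{Expansive} means $1$-expansive.
\end{Df}

\begin{Df}
The \emph{nonwandering set} $\Omega(f)$ consists of the points $x$ such that each
neighborhood $O$ of $x$ meets $f^n(O)$ for some $n>0$.
\end{Df}

\begin{maintheorem}[\cite{APV}]\label{main}
A $2$-expansive homeomorphism $f$ of a compact surface $M$ with $\Omega(f)=M$ is
expansive.
\end{maintheorem}

An example in \cite{APV}, on the surface of genus two, shows that the hypothesis
$\Omega(f)=M$ is needed.

The proof in \cite{APV} has two stages. The first excludes bi-asymptotic sectors,
that is, small discs bounded by a stable and an unstable arc. It requires the
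local connectedness of stable continua, separate arguments for sectors with and
without spines, and the density of periodic points in a sector. The second stage
follows \cite{Le} and builds a local product structure away from finitely many
singularities. Later, Artigue \cite[Theorem 6.8.5]{Ar} proved the second stage in
a more general form: a surface homeomorphism is expansive if its small stable and
unstable continua meet at most once. His proof uses the theory of dendritations
developed in that paper.

We keep the two stages and change the argument for each.
\begin{itemize}
\item If there is a sector, then every point of it near a corner has a companion
orbit. An open set of points with companions cannot return to itself after a
long time, because a returning point would acquire a second companion.
\item If there are no sectors, then nearby points lie in small ``convex''
continua, and convexity is preserved by $f$ and by intersections. Two orbits that
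stay close are therefore joined by a continuum that stays small, so they
coincide.
\end{itemize}
Neither argument needs to know the shape of a stable continuum. The only results
quoted without proof are classical facts of topology.

Several ingredients come from earlier work. Lemmas \ref{uniform} and
\ref{existence} are known \cite{Ma,Le,Hi,Ka1,Ka2}, and we include their short
proofs. The decomposition of a disc into stable plaques is used in
\cite{APV,Ar}, and Lemma \ref{saturated} is an elementary substitute for the
fact, found in \cite{Ar}, that its quotient is a dendrite. The ideas of ordering
the plaques of a sector and of using a long return to produce a third point are
due to \cite{APV}; see also \cite[\S2.2.1]{Ar}. Our convex sets are modeled on
convexity in a product of two trees; compare the sets with connected fibers in
\cite{Gu}.

In Section \ref{s-plaques} we introduce plaques and sectors. In Section
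\ref{s-sectors} we show that there are no sectors. Section \ref{s-convex} deals
with convex continua, and Section \ref{s-expansive} completes the proof of
Theorem \ref{main}.

\section{Stable continua and plaques}\label{s-plaques}

From now on $f$ is $2$-expansive with constant $\alpha$, and $\Omega(f)=M$.
Applying the definition of $\Omega(f)$ to $O$, then to $O\cap f^{-n}(O)$, and so
on, we get:
\begin{equation}\label{return}
\text{each nonempty open set $O$ meets $f^n(O)$ for infinitely many $n>0$.}
\end{equation}
The hypotheses also hold for $f^{-1}$, so every statement about stable objects
has an unstable counterpart, which we use freely.

A \emph{continuum} is a nonempty compact connected set. We use two standard facts
\cite{Na}. The subcontinua of $M$ form a compact space in the Hausdorff metric.
For each point $x$ of a continuum $C$ there is an \emph{order arc}, that is, a
continuous increasing family of continua going from $\{x\}$ to $C$.

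A continuum $C$ is \emph{stable} if $\diam f^n(C)\to0$ as $n\to+\infty$, and
\emph{unstable} if it is stable for $f^{-1}$.

\begin{Lem}\label{uniform}
\begin{enumerate}
\item[(a)] For each $\eta>0$ there is $m$ such that every continuum $C$ with
$\diam f^j(C)\le\alpha$ for $|j|\le m$ has $\diam C<\eta$.
\item[(b)] There is $\delta>0$ with the following property. If $C$ is a
continuum, $n\ge0$, and both $C$ and $f^n(C)$ have diameter at most $\delta$,
then $\diam f^j(C)\le\alpha$ for $0\le j\le n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Otherwise a Hausdorff limit gives a continuum of diameter at least $\eta$
contained in some $\Gamma_\alpha(x)$, which is a finite set.

(b) Take $m$ from (a) with $\eta=\alpha$. Choose $\delta$ so that
$\diam X\le\delta$ implies $\diam f^j(X)<\alpha$ for $|j|\le m$. If the
conclusion fails for $C$, an order arc gives a continuum $C'\subset C$ with
$\max_{0\le j\le n}\diam f^j(C')=\alpha$. The maximum is attained at some $j$
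with $m<j<n-m$, and $f^j(C')$ contradicts (a).
\end{proof}

We fix this $\delta$. The following consequence is immediate.

\begin{Cor}\label{compact}
A continuum $C$ with $\diam C\le\delta$ is stable if and only if
$\diam f^n(C)\le\alpha$ for all $n\ge0$. The stable continua of diameter at most
$\delta$ form a compact family, on which $\diam f^n(C)\to0$ uniformly.
\end{Cor}

\begin{Lem}\label{existence}
Every $x\in M$ lies in a stable continuum of diameter $\delta$.
\end{Lem}

\begin{proof}
Let $B$ be a closed disc around $x$ with $\diam B\le\delta$. Suppose that $B$ is
unstable. Applying \eqref{return} to an open set whose closure is interior to
$B$, we find $n>0$ with $f^{-n}(B)\subset B$. The nested sets $f^{-kn}(B)$ shrink
to a periodic point, so the sets $f^{-j}(B)$ approach a finite orbit as
$j\to+\infty$. A nonempty open subset of $B$ whose closure misses this orbit
violates \eqref{return}.

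Thus $B$ is not unstable, and Lemma \ref{uniform} gives $\diam f^{-n}(B)>\delta$
for all large $n$. For infinitely many $n$ the set $f^{-n}(B)$ meets $B$, and
therefore contains a continuum $C_n$ of diameter $\delta$ that meets $B$. Since
$f^n(C_n)\subset B$, we have $\diam f^j(C_n)\le\alpha$ for $0\le j\le n$. A limit
of the $C_n$ is a stable continuum of diameter $\delta$ that meets $B$. Now let
$B$ shrink to $x$ and take another limit.
\end{proof}

A \emph{small disc} is a closed topological disc $D\subset M$ with
$\diam D<\delta$. The \emph{stable plaque} $S_D(x)$ of $x\in D$ is the union of
the stable continua $C$ with $x\in C\subset D$. The \emph{unstable plaque}
$U_D(x)$ is defined in the same way. We omit the subscript when $D$ is fixed.

\begin{Lem}\label{plaques}
The stable plaques are stable continua, they partition $D$, and each of them
meets $\partial D$. The relation $y\in S(x)$ is closed in $D\times D$. Moreover
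$S(x)\cap U(x)\subset\Gamma_\alpha(x)$, so a stable and an unstable plaque have
at most two common points.
\end{Lem}

\begin{proof}
The union of two intersecting stable continua is stable. Hence the plaques
partition $D$, and any two points of $S(x)$ lie in a stable continuum contained
in $D$. By Corollary \ref{compact}, $\diam f^n(S(x))\le\alpha$ for $n\ge0$. This
and its unstable counterpart give the last assertion. It also shows that the
closure of $S(x)$ is a stable continuum, and so equals $S(x)$.

A Hausdorff limit of stable plaques is a stable continuum in $D$, so the relation
is closed. Finally, by Lemma \ref{existence} some stable continuum $C\ni x$ is
not contained in $D$. In an order arc from $\{x\}$ to $C$, the last member
contained in $D$ meets $\partial D$.
\end{proof}

\subsection{Saturated continua and sectors}

Fix a small disc $D$ and identify it with the closed unit disc of $\R^2$.
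Boundaries are taken in $\R^2$, while diameters are still measured in $M$. A
\emph{hole} of a compact set $K\subset D$ is a bounded component of
$\R^2\setminus K$. Holes lie in the interior of $D$. If $V$ is a bounded open set
with $V\cap K=\emptyset$ and $\partial V\subset K$, then each component of $V$ is
a hole of $K$.

We need two classical facts about the plane \cite{Ku}. The first is that each
hole of a continuum has connected boundary. The second goes back to Janiszewski
and Straszewicz. In it, the empty set counts as connected.

\begin{Prop}\label{holes}
Let $A$ and $B$ be plane continua without holes. Then $A\cup B$ has a hole if and
only if $A\cap B$ is disconnected. If $A\cap B$ consists of two points, there is
exactly one hole.
\end{Prop}

\begin{proof}
By Alexander duality \cite[Chapter 6]{Sp}, the number of holes of $K$ is the
dimension of the \v Cech cohomology group $\check H^1(K;\mathbb Q)$. The
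Mayer--Vietoris sequence identifies $\check H^1(A\cup B;\mathbb Q)$ with the space
of locally constant functions $A\cap B\to\mathbb Q$ modulo constants.
\end{proof}

For $X\subset D$ put $S(X)=\bigcup_{x\in X}S(x)$, and call $X$
\emph{$s$-saturated} if $S(X)=X$. Define $U(X)$ and \emph{$u$-saturated}
likewise. If $X$ is a continuum, then by Lemma \ref{plaques} the set $S(X)$ is an
$s$-saturated continuum. It misses every stable plaque that $X$ misses.

\begin{Lem}\label{saturated}
\begin{enumerate}
\item[(a)] An $s$-saturated compact set has no holes.
\item[(b)] The intersection of any family of $s$-saturated continua is empty or
is an $s$-saturated continuum.
\item[(c)] If $A$ is an $s$-saturated continuum and $W$ is a component of
$D\setminus A$, then $\overline W\subset W\cup R$ for a single stable plaque
$R\subset A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) A point of $D$ outside the set is joined to $\partial D$ by its plaque, which
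misses the set.

(b) For two continua $A$ and $B$, apply Proposition \ref{holes}: by (a), none of
$A$, $B$, $A\cup B$ has a hole. Finite families follow by induction, and
arbitrary families by compactness.

(c) Call $a\in A$ \emph{accessible} if it is the endpoint of a path that
otherwise lies in $W$. Accessible points are dense in
$\overline W\cap A=\overline W\setminus W$. Indeed, given $c$ in this set and
$w\in W$ near $c$, take the first point of $A$ on the segment from $w$ to $c$.
Two accessible points $a,b$ are joined by a path $\gamma\subset W\cup\{a,b\}$. By
(b), the set $S(\gamma)\cap A=S(a)\cup S(b)$ is connected, so $S(a)=S(b)$. Since
plaques are closed, (c) follows.
\end{proof}

The next notion takes the place of the bi-asymptotic sectors of \cite{APV}.

\begin{Df}
A \emph{sector} is a hole of $S\cup U$, where $S$ is a stable plaque and $U$ is
an unstable plaque of the same small disc.
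\end{Df}

Plaques have no holes. So, by Lemma \ref{plaques} and Proposition \ref{holes},
$S\cup U$ has exactly one hole if $S$ and $U$ meet twice, and none otherwise.

\section{Two-expansiveness and sectors}\label{s-sectors}

In this section we show that there are no sectors. The first lemma says that the
stable plaques entering a sector do not branch, because a branching plaque would
bound two sectors with the same unstable plaque.

\begin{Lem}\label{order}
Let $V$ be a sector, bounded by the plaques $S$ and $U$, and let $p,q\in V$.
Suppose that some connected set $N\subset D\setminus S(q)$ contains $p$ and meets
$S$. Then $S(p)$ separates $q$ from $S$. More precisely, there is a set
$W\supset S$, open in $D$, such that $W\cup S(p)$ is closed and does not contain
$q$.
\end{Lem}

\begin{proof}
By Lemma \ref{saturated}(b) there is a least $s$-saturated continuum $A$
containing $p$ and $q$. For every path $\gamma\subset D$ from $p$ to $q$ we have
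$A\subset S(\gamma)$, so
\begin{equation}\label{between}
\text{every stable plaque contained in $A$ meets $\gamma$.}
\end{equation}
Taking $\gamma\subset V$ we see that $A$ misses $S$. Let $W$ be the component of
$D\setminus A$ containing $S$, and let $R\subset A$ be the plaque given by Lemma
\ref{saturated}(c). Then $W$ is open in $D$, the set $W\cup R$ is closed, and
$p,q\notin W$. The connected set $N$ meets both $W$ and its complement, so it
meets $R$. Hence $R\neq S(q)$, that is, $q\notin R$.

It remains to show that $p\in R$. The open set $V'=V\setminus(W\cup R)$ contains
$q$ and misses $R\cup U$. Its boundary lies in $S\cup U\cup W\cup R$ and misses
$W\supset S$, so it lies in $R\cup U$. Since $R\cup U$ has at most one hole, $V'$
is connected. If $p\notin R$, a path in $V'$ joins $p$ to $q$ and avoids $R$,
contrary to \eqref{between}.
\end{proof}

\begin{Prop}\label{nosectors}
There are no sectors. Equivalently, $S_D(x)\cap U_D(x)=\{x\}$ for every small
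disc $D$ and every $x\in D$.
\end{Prop}

\begin{proof}
Suppose that $V$ is a sector, bounded by $S$ and $U$. The connected set
$\partial V\subset S\cup U$ is contained in neither plaque, because plaques have
no holes. So there is a corner $x\in\partial V\cap S\cap U$. Fix $q\in V$. Since
$x\notin S(q)\cup U(q)$, there is a connected open neighborhood $N$ of $x$ in $D$
that misses $S(q)\cup U(q)$. The set $N\cap V$ is open and nonempty.

Let $p\in N\cap V$. Lemma \ref{order} and its unstable counterpart give sets
$W^s\supset S$ and $W^u\supset U$, open in $D$, such that
\[
V\setminus\bigl(W^s\cup S(p)\cup W^u\cup U(p)\bigr)
\]
is open and contains $q$. Its boundary misses $W^s\cup W^u\supset\partial V$, and
so lies in $S(p)\cup U(p)$. Thus $S(p)\cup U(p)$ has a hole, and these two plaques
meet twice. By $2$-expansiveness, $\Gamma_\alpha(p)=S(p)\cap U(p)$.

The sets $\{p\in D:\diam(S(p)\cap U(p))\ge1/k\}$, $k\ge1$, are closed by Lemma
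\ref{plaques}, and they cover $N\cap V$. By Baire's theorem one of them contains
a nonempty open set $O\subset N\cap V$. If $p$ and $f^n(p)$ both lie in $O$, then
\[
1/k\le\diam\Gamma_\alpha(f^n(p))=\diam f^n(\Gamma_\alpha(p))\le\diam f^n(S(p)).
\]
By Corollary \ref{compact} the last term tends to $0$ as $n\to+\infty$, uniformly
in $p$. Hence $O$ misses $f^n(O)$ for all large $n$, contrary to \eqref{return}.
\end{proof}

\section{Convex continua}\label{s-convex}

We now use the absence of sectors to obtain a class of continua that is closed
under intersections and, at small scales, does not depend on the disc.

\begin{Df}
A nonempty subset of a small disc $D$ is \emph{convex in $D$} if it has the form
$A\cap B$, where $A$ is an $s$-saturated continuum and $B$ is a $u$-saturated
continuum of $D$. The \emph{hull} of a continuum $K\subset D$ is
$[K]_D=S_D(K)\cap U_D(K)$.
\end{Df}

The hull is the least convex set in $D$ containing $K$. By Lemma
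\ref{saturated}(b), if two convex sets in $D$ meet, their intersection is convex
in $D$.

\begin{Lem}\label{connected}
Every convex set is a continuum.
\end{Lem}

\begin{proof}
Let $A$ and $B$ be as in the definition; they have no holes. If $A\cap B$ is
disconnected, then $A\cup B$ has a hole $V$, by Proposition \ref{holes}. Since
$V$ lies in one component of $D\setminus A$, Lemma \ref{saturated}(c) shows that
$\partial V\cap A$ lies in one stable plaque $S\subset A$. Likewise
$\partial V\cap B$ lies in one unstable plaque $U\subset B$. So $V$ is a hole of
$S\cup U$, contrary to Proposition \ref{nosectors}.
\end{proof}

\begin{Lem}\label{smallhull}
In a fixed small disc $D$, $\diam[K]_D\to0$ uniformly as $\diam K\to0$.
\end{Lem}

\begin{proof}
By compactness it is enough to consider continua $K_j\to\{x\}$. If
$z_j\in[K_j]_D$ and $z_j\to z$, then $z\in S(x)\cap U(x)=\{x\}$, by Lemma
\ref{plaques} and Proposition \ref{nosectors}.
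\end{proof}

\begin{Lem}\label{change}
Let $D$ and $E$ be small discs, and let $K\subset D\cap E$ be convex in $D$. If
$[K]_E\subset D$, then $K$ is convex in $E$.
\end{Lem}

\begin{proof}
Let $z\in[K]_E$. The set $C=S_E(z)\cap U_E(K)$ contains $z$ and meets $K$. It is
convex in $E$, hence a continuum, and it is stable because it lies in $S_E(z)$.
Also $C\subset[K]_E\subset D$. Therefore $z\in S_D(K)$. In the same way
$z\in U_D(K)$, so $z\in[K]_D=K$. Thus $[K]_E=K$.
\end{proof}

\section{Expansiveness}\label{s-expansive}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $M$ by the interiors of finitely many small discs whose preimages under $f$
are also small. There is $\lambda>0$ such that each ball $B(z,\lambda)$ lies in
one of these discs; choose one and call it $D_z$. Put $E_z=f^{-1}(D_{f(z)})$. By
uniform continuity there is $r\in(0,\alpha)$ with $B(z,r)\subset D_z\cap E_z$ for
all $z\in M$.

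Only finitely many discs occur, so Lemma \ref{smallhull} gives $\rho\in(0,r)$ such
that $[K]_{E_z}\subset B(z,r)\subset D_z$ for every $z$ and every continuum
$K\ni z$ with $\diam K\le\rho$. If such a $K$ is convex in $D_z$, then it is
convex in $E_z$ by Lemma \ref{change}. Since $f$ carries the plaques of $E_z$ onto
those of $D_{f(z)}$, we obtain:
\begin{enumerate}
\item[(i)] If $K\ni z$ is convex in $D_z$ and $\diam K\le\rho$, then $f(K)$ is
convex in $D_{f(z)}$.
\end{enumerate}
Nearby points of $M$ are joined by paths of uniformly small diameter. Taking the
hulls of these paths and using Lemma \ref{smallhull} again, we find $\sigma>0$
such that:
\begin{enumerate}
\item[(ii)] If $d(z,w)\le\sigma$, then $z$ and $w$ lie in a set that is convex in
$D_z$ and has diameter at most $\rho$.
\end{enumerate}

Let $y\in\Gamma_\sigma(x)$. For each $n\in\Z$ let $Q_n$ be a set given by (ii)
for $z=f^n(x)$ and $w=f^n(y)$. For $m\le n$ put
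\[
K_{m,n}=\bigcap_{j=m}^{n}f^{n-j}(Q_j).
\]
This set contains $f^n(x)$ and lies in $Q_n$. We have $K_{m,m}=Q_m$ and
$K_{m,n+1}=f(K_{m,n})\cap Q_{n+1}$. So, by (i) and induction on $n$, the set
$K_{m,n}$ is convex in $D_{f^n(x)}$. By Lemma \ref{connected}, the sets
\[
f^{-n}(K_{-n,n})=\bigcap_{|j|\le n}f^{-j}(Q_j),\qquad n\ge0,
\]
form a decreasing sequence of continua containing $x$ and $y$. Their intersection
is a continuum, and it lies in $\Gamma_\alpha(x)$ because $\rho<\alpha$. As
$\Gamma_\alpha(x)$ is finite, this continuum is a point. Hence $y=x$, and $f$ is
expansive with constant $\sigma$.
\end{proof}

\end{document}
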